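# $p$-adic nowhere density of Hecke orbits of subvarieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** A folklore conjecture, formulated by Fu, predicts that the Hecke orbit of a lower-dimensional subvariety $Z$ of a Shimura variety is $p$-adically nowhere dense. We prove it on every Shimura variety when $Z$ is not Hodge generic. For arbitrary $Z$ in a Shimura variety of Hodge type, we prove it on the ordinary locus, and we prove its prime-to-$p$ form everywhere. As a consequence, for $g\ge4$ a congruence condition at one prime can prevent a $g$-dimensional abelian variety from being isogenous to a Jacobian.

## 1. Introduction

Fix a prime $p$ and an embedding $\overline{\mathbb Q}\subset C:=\mathbb C_p$. Let $S$ be the base change to $C$ of a Shimura variety of neat level for a datum $(G,\mathfrak X)$. For a closed subvariety $Z\subset S$, let $\mathrm{HO}(Z)\subset S(C)$ be the union of its images under the Hecke correspondences of all elements of $G(\mathbb A_f)$. Define $\mathrm{HO}^p(Z)$ in the same way using $G(\mathbb A_f^p)$. Topological terms refer to the $p$-adic topology.

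**Conjecture** ([F1, Conjecture 1.3]). *If $\dim Z<\dim S$, then $\mathrm{HO}(Z)$ is nowhere dense in $S(C)$.*

Each Hecke translate of $Z$ is nowhere dense. The problem is to find open sets that avoid all the translates at once.

### Previous results

- Maulik and Poonen [MP] proved that the Picard number jumps on a nowhere dense set in a family with good reduction. In the good reduction locus, this treats Hecke orbits of points and of subvarieties carrying extra endomorphisms.
- Fu [F1] records the conjecture as open even for Shimura subvarieties. In Hodge–Newton irreducible residue discs, she proves that monodromy is large on an open dense set of the points over a *fixed* discretely valued field.
- Fu [F2] proved the conjecture for projective unitary Shimura varieties uniformized by products of Drinfeld spaces. Her proof uses properness of the group action on these spaces. She also showed that analogous statements for analytic curves fail [F3].
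- Abelian varieties over $\overline{\mathbb Q}$ isogenous to no Jacobian exist by Chai–Oort [CO] and Tsimerman [T]; see also [MZ] and [ST]. To my knowledge, it was not known whether the Hecke orbit of the Torelli locus is $p$-adically dense.

### New results

There is no restriction on $p$, on $G_{\mathbb Q_p}$, or on the level at $p$. The subvariety $Z$ need not be defined over $\overline{\mathbb Q}_p$.

**Theorem 1.** *For every Shimura variety $S$, the union of all special subvarieties of dimension less than $\dim S$ is nowhere dense in $S(C)$. Hence the conjecture holds whenever no component of $Z$ is Hodge generic.*

If $S$ is of Hodge type, let $S^{\rm ord}\subset S(C)$ be the open set where the abelian variety has good ordinary reduction.

**Theorem 2.** *If $S$ is of Hodge type and $\dim Z<\dim S$, then $\mathrm{HO}(Z)\cap S^{\rm ord}$ is nowhere dense.*

**Theorem 3.** *If $S$ is of Hodge type and $\dim Z<\dim S$, then $\mathrm{HO}^p(Z)$ is nowhere dense in all of $S(C)$, including the locus of bad reduction.*

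**Corollary 4.** *Let $g\ge4$. A dense open subset of the ordinary locus of $\mathcal A_g(C)$ consists of abelian varieties isogenous to no Jacobian. In particular, there are an integer $m$ and a principally polarized abelian scheme $A_0$ over $\mathcal O_C$ such that no principally polarized abelian scheme congruent to $A_0$ modulo $p^m$ has generic fibre isogenous to a Jacobian.*

I do not prove the conjecture in full. In Hodge type, the remaining case is the orbit of a Hodge generic $Z$ under correspondences that involve $p$, outside $S^{\rm ord}$.

### Method

The starting point is the idea of Chen [Ch]. One fixes the crystalline Frobenius and treats the Hodge filtration as the only variable. The Galois representation then behaves generically unless the filtration lies on an algebraic locus determined by Frobenius. Chen uses this to compute the monodromy groups of supersingular abelian surfaces over $\mathbb Q_p$.

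Here there are infinitely many exceptional loci. However, the valuations of the coefficients of their equations lie in a proper subgroup of $\mathbb Q$. We choose coordinates whose valuations have new denominators, which is an open condition. This suffices for Theorems 1 and 3, where the equations have bounded complexity.

In Theorem 2, isogenies of $p$-power degree make the complexity unbounded. We show that density would produce a valuation of infinite rational rank on a noetherian ring, contradicting Abhyankar's inequality.

## 2. Two lemmas on valuations

Let $\mathcal O$ be the ring of integers of $C$, with maximal ideal $\mathfrak m$, and normalize $v(p)=1$. Put $W=W(\overline{\mathbb F}_p)$ and $\breve{\mathbb Q}_p=W[1/p]$. For a finite extension $K$ of $\breve{\mathbb Q}_p$, let $K^t\subset C$ be its maximal tame extension.

For $s\in\mathbb Q_{>0}^e$, let $P(s)=\{u\in C^e: v(u_i)\ge s_i\text{ for all }i\}$. A scalar $r$ stands for $(r,\dots,r)$. For a nonzero series $F=\sum c_\alpha u^\alpha$ with bounded coefficients, put
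$$v_s(F)=\min_\alpha\big(v(c_\alpha)+\langle\alpha,s\rangle\big),\qquad v_0(F)=\inf_\alpha v(c_\alpha).$$
The exponents attaining the minimum are called *dominant at $s$*. By the maximum principle, $v_s(F)$ is the minimum of $v(F(u))$ on $P(s)$. Finitely many series attain their minima at a common point, as one sees by considering their product.

**Lemma 2.1.** *If $L\subset C$ is a subfield and $V\subset C$ is a finite-dimensional $L$-subspace, then $E\cdot v(V\setminus0)\subset v(L^\times)$ for some integer $E\ge1$.*

*Proof.* Elements whose valuations lie in distinct cosets of $v(L^\times)$ are linearly independent over $L$. So only finitely many cosets occur. The group $\mathbb Q/v(L^\times)$ is torsion. ∎

**Lemma 2.2.** *Let $V\subset C$ be a finite-dimensional $K^t$-subspace, $r\ge1$ an integer, and $c\ge0$. There is a nonempty open set $\Omega\subset P(r)$ with the following property. If $F\neq0$ has bounded coefficients in $V$ and $v_r(F)\le v_0(F)+c$, then $F$ has no zero in $\Omega$.*

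*Proof.* By Lemma 2.1, $v(V\setminus0)\subset p^{-m}\mathbb Z_{(p)}$ for some $m\ge0$. Choose a power $q>\max(1,2c)$ of $p$, and put $s_i=r+p^{-m}q^{-i}$.

Since $r\le s_i\le2r$, we have $v_s(F)\le v_0(F)+2c$. So every exponent dominant at $s$ has $|\alpha|\le2c<q$. If $\alpha,\alpha'$ are both dominant, then
$$\textstyle\sum_i(\alpha_i-\alpha_i')q^{-i}\in\mathbb Z_{(p)}.$$
This forces $\alpha_i=\alpha'_i$ successively for $i=e,e-1,\dots,1$. Thus there is exactly one dominant exponent, and $F$ has no zero on $\Omega=\{u:v(u_i)=s_i\text{ for all }i\}$. ∎

## 3. Special subvarieties

Let $\mathbb L$ be a de Rham $\mathbb Q_p$-local system, admitting a lattice, on a smooth rigid variety $Y$ over a finite extension $k$ of $\mathbb Q_p$. Let $\mathcal D=D_{\rm dR}(\mathbb L)$ be its filtered bundle with connection. Its formation commutes with pullback [LZ]. For a tangent vector $\xi$, the connection induces the Higgs field $\theta_\xi:\mathrm{gr}^i\mathcal D\to\mathrm{gr}^{i-1}\mathcal D$. Write $k_0$ for the maximal unramified subfield of $k$.

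We use Shimizu's $p$-adic monodromy theorem [Sh, §§7, 9]: after enlarging $k$, any given classical point has an affinoid neighbourhood $\operatorname{Sp}A$ on which $\mathbb L$ is horizontal semistable. Thus the $k_0$-space $D=D^\nabla_{\rm st}(\mathbb L)$ consists of horizontal sections, and $D\otimes_{k_0}A=\mathcal D(\operatorname{Sp}A)$.

Let $z\in(\operatorname{Sp}A)(k')$ with $k'/k$ finite. By functoriality of period rings, evaluation at $z$ maps $D$ into $D_{\rm st}(\mathbb L_z)$. It takes a basis of $D$ to a basis of $\mathcal D_z$. Hence $\mathbb L_z$ is semistable and
$$D_{\rm st}(\mathbb L_z)=D\otimes_{k_0}k_0'.\tag{3.1}$$
So only the filtration varies with $z$.

**Proposition 3.1.** *Every nonempty open subset of $Y(C)$ contains a nonempty open set $\Omega$ with the following property. Let $z\in\Omega$ be algebraic over $k$, and let $M\subset\mathbb L_z$ be a subspace stable under an open subgroup of the Galois group. Then $\mathrm{gr}\,D_{\rm dR}(M)$ is stable under $\theta_\xi$ for all $\xi\in T_zY$.*

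*Proof.* Inside the given open set, choose a closed polydisc contained in some $\operatorname{Sp}A$ as above. Identify it with the unit polydisc, with coordinates $w$. We may assume that all $\mathcal D/\mathrm{Fil}^i$ are free on it.

Put $K=k\breve{\mathbb Q}_p$. Let $\mathcal V\subset K\langle w\rangle$ be the $K$-span of all minors of the matrices of the maps $D\otimes\mathcal O_Y\to\mathcal D/\mathrm{Fil}^i$. This space is finite-dimensional, so all norms on it are equivalent. Hence $v_1\le v_0+c$ on $\mathcal V\setminus0$ for some $c$. Lemma 2.2 gives a nonempty open set $\Omega$ on which no nonzero element of $\mathcal V$ vanishes.

Let $z\in\Omega$ and $M$ be defined over $k'$. Then $M$ is semistable. By (3.1), $D_{\rm st}(M)$ is a $k_0'$-subspace of $D\otimes k_0'$. It spans a horizontal subbundle $\mathcal N$ of $\mathcal D_C$ whose fibre at $z$ is $D_{\rm dR}(M)\otimes C$.

We have $k_0'\subset K$, however ramified $k'$ is. By the Cauchy–Binet formula, the minors of $\mathcal N\to\mathcal D_C/\mathrm{Fil}^i$ therefore lie in $\mathcal V$. So this map has its generic rank at $z$, and hence has constant rank near $z$.

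It follows that every element of $\mathrm{Fil}^iD_{\rm dR}(M)$ extends to a local section $\sigma$ of $\mathcal N\cap\mathrm{Fil}^i$. By horizontality and Griffiths transversality, $\nabla_\xi\sigma$ lies in $\mathcal N_z\cap\mathrm{Fil}^{i-1}_z$. ∎

We also use the following theorem of Liu–Zhu [LZ, Theorem 1.2] and Diao–Lan–Liu–Zhu [DLLZ, §5].

> Let $(H,\mathfrak X_H)$ be a Shimura datum. Consider rational representations of $H$ on which the connected centre acts through an $\mathbb R$-anisotropic torus. The associated $p$-adic local systems are de Rham. After identifying $\overline{\mathbb Q}_p$ with $\mathbb C$, the functor $D_{\rm dR}$ sends them to the automorphic bundles with their connections and Hodge filtrations, compatibly with morphisms and tensor products.

*Proof of Theorem 1.* Let $\mathbb L$ be the local system attached to $\mathfrak g=\operatorname{Lie}G^{\rm ad}$, and let $\Omega$ be as in Proposition 3.1. It suffices to show that a special subvariety $Y'$ meeting $\Omega$ has dimension $\dim S$.

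Since $Y'$ is defined over $\overline{\mathbb Q}$, it meets $\Omega$ at an algebraic point $z$. By definition, $Y'$ is a component of a Hecke translate of the Shimura variety of a subdatum $(H,\mathfrak X_H)$. The pullback of $\mathbb L$ to that Shimura variety is attached to the representation $\mathfrak g$ of $H$. The quoted theorem applies to this representation, because the centralizer in $G^{\rm ad}(\mathbb R)$ of a point of $\mathfrak X$ is compact.

The image $\mathfrak h\subset\mathfrak g$ of $\operatorname{Lie}H$ gives a Lie subalgebra $M\subset\mathbb L_z$ stable under an open Galois subgroup. Extend scalars to $\overline{\mathbb Q}_p\cong\mathbb C$, and put
$$\mathfrak h^\bullet=\mathrm{gr}\,D_{\rm dR}(M)\ \subset\ \mathfrak g^\bullet=\mathrm{gr}\,\mathcal D_z.$$

By the quoted theorem for $H$, this pair of graded Lie algebras is isomorphic to $\mathfrak h_{\mathbb C}\subset\mathfrak g_{\mathbb C}$, graded by a Hodge cocharacter of $H$. Therefore $\dim\mathfrak h^{-1}=\dim Y'$, and $\mathfrak h^0$ contains an element $\delta$ with $[\delta,x]=ix$ for all $x\in\mathfrak g^i$.

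By the quoted theorem for $G$, we have $\theta_\xi=\operatorname{ad}\mathrm{KS}(\xi)$, where $\mathrm{KS}:T_zS\to\mathfrak g^{-1}$ is the Kodaira–Spencer isomorphism. Proposition 3.1 now gives
$$\mathrm{KS}(\xi)=[\mathrm{KS}(\xi),\delta]=\theta_\xi(\delta)\in\mathfrak h^{-1}\qquad\text{for all }\xi.$$
Hence $\dim Y'=\dim S$. The last assertion of the theorem follows because components of Hecke translates of special subvarieties are special. ∎

## 4. Reduction to the Siegel moduli space

Fix $n\ge3$ prime to $p$. Let $\mathcal A/W$ be the moduli scheme of principally polarized abelian schemes of dimension $g$ with principal level $n$. It is smooth of relative dimension $d=g(g+1)/2$.

For $z,y\in\mathcal A(C)$, a *polarized isogeny* $z\to y$ is an isogeny $A_z\to A_y$ that pulls back the polarization to an integer multiple of the polarization. We call $z$ *ordinary* if it extends to $\mathcal A(\mathcal O)$ with ordinary reduction.

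Let $S$ be of Hodge type. Shrinking the level is harmless: the orbit of $Z$ is the image of the orbit of its preimage under a finite étale map, and such a map preserves nowhere density. By Zarhin's trick, we may therefore assume that there is a finite morphism $\iota:S\to\mathcal A_C$ coming from a symplectic embedding. Hecke correspondences give polarized isogenies. Prime-to-$p$ correspondences give polarized isogenies of degree prime to $p$.

Let $X$ be the image of a connected component $S^\circ$. The map $S^\circ(C)\to X(C)$ is a local homeomorphism on a dense open set, so preimages of nowhere dense sets are nowhere dense. It therefore suffices to prove the following two statements, with $\iota(Z)$ in place of $Z$.

**Proposition 4.1.** *Let $X\subset\mathcal A_C$ be an irreducible subvariety of Hodge type, and let $Z\subset\mathcal A_C$ be closed with $\dim Z<\dim X$. The ordinary points of $X$ admitting a polarized isogeny to a point of $Z$ are nowhere dense in $X(C)$.*

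**Proposition 4.2.** *Let $X\subset\mathcal A_C$ be any irreducible closed subvariety defined over $\overline{\mathbb Q}_p$, and let $Z\subset\mathcal A_C$ be closed with $\dim Z<\dim X$. The points of $X$ admitting a polarized isogeny of degree prime to $p$ to a point of $Z$ are nowhere dense in $X(C)$.*

From now on, $e=\dim X$.

## 5. The ordinary locus

### 5.1. Serre–Tate coordinates

Let $x\in\mathcal A(\overline{\mathbb F}_p)$ be ordinary. The completion of $\mathcal A$ at $x$ is a formal torus over $W$. Its group law is the Baer sum of extensions of the étale part of $A_x[p^\infty]$ by the multiplicative part [Kz, §2].

A basis of characters identifies the residue disc $D_x$ with $(1+\mathfrak m)^d$ and defines $\log:D_x\to C^d$. This is the period map, recording the Hodge filtration in the fixed isocrystal. We use two known facts.

- If $z$ is ordinary and $z\to y$ is a polarized isogeny, then $y$ is ordinary and $\log y\in\mathrm{GL}_d(\mathbb Q_p)\log z$ [Kz, Theorem 2.1].
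- If $X$ is of Hodge type, then $X(C)\cap D_x$ is a finite union of translates of $e$-dimensional formal subtori by torsion points (Noot [N]; see also [Mo, §4]). This is trivial for the Siegel variety itself.

On each such translate, $\log$ is a local homeomorphism to an $e$-dimensional subspace defined over $\mathbb Q_p$. So Proposition 4.1 follows from the next statement.

**Proposition 5.1.** *Let $Z\subset\mathcal A_C$ be closed with $\dim Z<e\le d$. Let $\mathcal H$ be the set of $w\in C^e$ such that $\gamma w=\log y$ for some ordinary $y\in Z(C)$ and some injective linear map $\gamma:\mathbb Q_p^e\to\mathbb Q_p^d$. Then $\mathcal H$ is nowhere dense in $C^e$.*

Cover the ordinary locus of the special fibre by finitely many affine opens $U\subset\mathcal A$, each having ordinary special fibre and étale coordinates $t=(t_1,\dots,t_d)$. Let $R_U$ be the $p$-adic completion of $\mathcal O(U)$.

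For each $U$, choose finitely many generators of the ideal of $Z\cap U_C$. We can write each of them as
$$f=\textstyle\sum_\nu b_\nu f_\nu,\qquad f_\nu\in\mathcal O(U),\tag{5.1}$$
using one finite list of constants $b_\nu\in\mathcal O$.

The next lemma is a form of Chai's global Serre–Tate coordinates [Ca, §2].

**Lemma 5.2.** *For $\phi\in R_U$ and $m\in\mathbb Z$, there is $\phi^{[m]}\in R_U[[T_1,\dots,T_d]]$ such that*
$$\phi\big(y\,(y'/y)^m\big)=\phi^{[m]}\big(y;\,t(y')-t(y)\big)$$
*for all $y,y'\in U(\mathcal O)$ in a common residue disc.*

*Proof.* The completion of $U\times U$ along the diagonal of the special fibre is $\operatorname{Spf}R_U[[T]]$. Over $R'=R_U[[T]]/(p,T)^j$ we have two ordinary abelian schemes, identified modulo $T$. By rigidity, their $p$-divisible groups are extensions $\mathcal E,\mathcal E'$ of the same étale group by the same multiplicative group.

The Baer combination $(1-m)\mathcal E+m\mathcal E'$ reduces to $\mathcal E$ modulo $T$. It inherits the principal polarization, because Cartier duality is additive on extensions. By the Serre–Tate theorem [Kz, Theorem 1.2.1], it defines a point of $U(R')$.

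Letting $j$ grow gives a homomorphism $R_U\to R_U[[T]]$, which we denote $\phi\mapsto\phi^{[m]}$. The construction commutes with base change. On each residue disc it is therefore $(y,y')\mapsto y^{1-m}y'^m$. ∎

### 5.2. Radii

Put $\kappa=1/(p-1)$. Define a continuous increasing function $\rho:\mathbb Q\to\mathbb Q_{>0}$ by
$$\rho(t)=t\quad(t\ge\kappa),\qquad \rho(t)=p^{-m}(t+m)\quad(\kappa-m\le t\le\kappa-m+1,\ m\ge1).$$
It has three properties.

**(a)** Between consecutive points of $\kappa+\mathbb Z$, it is affine with slope a power of $p$. From one interval to the next, the slope is multiplied by $1$ or $p$. Also $\rho(\kappa+\mathbb Z)\subset\kappa\mathbb Z[1/p]$.

**(b)** The map $[p]u=(1+u)^p-1$ sends the disc $v(u)\ge\rho(t)$ onto the disc $v(u)\ge\rho(t+1)$. Indeed, $\rho(t+1)=\min(p\rho(t),\rho(t)+1)$.

**(c)** If $\xi\in C^\times$ and $v(\xi)\notin\kappa+\mathbb Z$, there is $\eta\in\mathfrak m$ with $\log(1+\eta)=\xi$ and $v(\eta)=\rho(v(\xi))$.

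To prove (c), take $1+\eta=\exp\xi$ if $v(\xi)>\kappa$. Otherwise choose $m$ with $\kappa<v(p^m\xi)<\kappa+1$, and let $1+\eta$ be a $p^m$-th root of $\exp(p^m\xi)$. By the Newton polygon, each extraction of a $p$-th root divides the valuation of the difference from $1$ by $p$.

### 5.3. Proof of Proposition 5.1

Suppose that $\mathcal H$ is dense in a ball $w^0+P(J)$, where $w^0\in\overline{\mathbb Q}_p^{\,e}$ and $J\ge1$ is an integer. Put $\tau_j=J+\kappa+j$. Steps 1–3 are carried out for each integer $N\ge1$. Step 4 lets $N$ tend to infinity.

**Step 1: a point with new denominators at $N$ successive depths.**

We construct $w^1,\dots,w^N\in\overline{\mathbb Q}_p^{\,e}$ inductively. Given $w^j$, let $K_j=\breve{\mathbb Q}_p(\mu_p,w^j)$. Let $L_j$ be the completion of the field obtained by adjoining all $p$-power roots of elements of $K_j$.

Since $\mu_p\subset K_j$, each successive extraction of a $p$-th root has degree $1$ or $p$. Hence $v(L_j^\times)\subset\mathbb Z[1/p]\cdot v(K_j^\times)$. Moreover,
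$$q\in1+\mathfrak m,\ \ \log q\in K_j\ \Longrightarrow\ q\in L_j,\tag{5.2}$$
because $q^{p^m}=\exp(p^m\log q)$ for large $m$.

Put $V_j=\sum_\nu L_jb_\nu$. By Lemma 2.1, there is an integer $E_j\ge1$ with
$$v(V_j\setminus0)\subset E_j^{-1}\mathbb Z[1/p].\tag{5.3}$$
Choose distinct large primes $\ell_{j1},\dots,\ell_{je}>N$ not dividing $p(p-1)E_j$. Choose fractions
$$\tfrac12<\varepsilon_{j1}<\dots<\varepsilon_{je}<1,$$
where $\varepsilon_{ji}$ has denominator $\ell_{ji}$. Then choose $w^{j+1}$ with $v(w^{j+1}_i-w^j_i)=\tau_j+\varepsilon_{ji}$ for all $i$.

By density, there is a point $w\in\mathcal H$ in $w^N+P(\tau_N)$. It satisfies
$$v(w_i-w_i^j)=\tau_j+\varepsilon_{ji}\qquad(0\le j<N).\tag{5.4}$$
Fix $y\in Z(C)$ and $\gamma$ with $\log y=\gamma w$.

**Step 2: diagonalizing $\gamma$.**

Let $I\subset\mathrm{GL}_e(\mathbb Z_p)$ be the group of matrices that are upper triangular modulo $p$. The Iwahori–Bruhat decomposition gives
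$$\mathrm{GL}_e(\mathbb Q_p)=\bigcup_{n_1,\dots,n_e\in\mathbb Z}\mathrm{GL}_e(\mathbb Z_p)\operatorname{diag}(p^{n_1},\dots,p^{n_e})\,I.$$
The valuations in (5.4) increase strictly with $i$ and differ by less than $1$. So an element of $I$ preserves the valuation of each coordinate of $w-w^j$.

We may therefore choose Serre–Tate coordinates on the residue disc of $y$, and integers $n_i$, such that for all $j<N$
$$\gamma(w-w^j)=(\xi_{j1},\dots,\xi_{je},0,\dots,0),\qquad v(\xi_{ji})=n_i+\tau_j+\varepsilon_{ji}.\tag{5.5}$$
For $u\in\mathfrak m^e$, write $y\oplus u=y\cdot(1+u_1,\dots,1+u_e,1,\dots,1)$.

Choose a chart $U$ containing the reduction of $y$. Since $\dim Z<e$, one of the generators (5.1) gives a nonzero series
$$F(u)=f(y\oplus u)\in\mathcal O[[u]],\qquad F(0)=0.$$
For $j\ge0$, put
$$\sigma^j=\big(\rho(n_i+\tau_j)\big)_{1\le i\le e},\qquad a_j=v_{\sigma^j}(F),\qquad\Delta_j=a_{j+1}-a_j.$$
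Since $F$ has no constant term, every $\Delta_j$ is positive.

**Step 3: the increments decrease rapidly.** We claim that
$$N\Delta_{j+1}\le2(p+1)\Delta_j\qquad(0\le j<N).\tag{5.6}$$

Fix $j$, and write $\ell_i=\ell_{ji}$ and $\varepsilon_i=\varepsilon_{ji}$. Put $\lambda=\sigma^{j+1}-\sigma^j$ and $s_i=\sigma_i^j+\varepsilon_i\lambda_i$. By (a), each $\lambda_i$ is a power of $p$, and $s_i=\rho(v(\xi_{ji}))$.

By (c), choose $\eta_i$ with $\log(1+\eta_i)=\xi_{ji}$ and $v(\eta_i)=s_i$. Define $y^j$ by $y=y^j\oplus\eta$. Then $\log y^j=\gamma w^j\in K_j^d$. By (5.2), the coordinates of $y^j$ lie in $L_j$. Each $f_\nu$ is a power series over $W$ in the Serre–Tate parameters. Hence
$$\Phi(u)=f(y^j\oplus u)$$
has coefficients in $V_j$.

If $\alpha,\alpha'$ are dominant for $\Phi$ at $s$, then (5.3) and (a) give
$$\textstyle\sum_i(\alpha_i-\alpha_i')\varepsilon_i\lambda_i\in\kappa E_j^{-1}\mathbb Z[1/p].$$
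Taking $\ell_i$-adic valuations shows that $\alpha_i\equiv\alpha_i'\pmod{\ell_i}$ for every $i$.

Choose $c\in C$ with $v(c)=v_s(\Phi)$. By these congruences, the reduction of $c^{-1}\Phi(\eta_1x_1,\dots,\eta_ex_e)$ has the form
$$\bar\Phi(x)=x^\beta H(x_1^{\ell_1},\dots,x_e^{\ell_e}),$$
where $H$ is a nonzero polynomial over $\overline{\mathbb F}_p$.

We have $F(u)=\Phi(\eta+u+\eta u)$, with coordinatewise products. So the reduction of $c^{-1}F(\eta x)$ is
$$\bar F(x)=\bar\Phi(1+x)\ne0.$$
The exponents occurring in $\bar F$ are exactly those dominant for $F$ at $s$.

Give the $i$-th variable the weight $\lambda_i$. Write $\deg$ and $\operatorname{ord}$ for the greatest and least weights of the monomials of a polynomial. Translation preserves $\deg$, so
$$\deg\bar F=\deg\bar\Phi\ge N\deg H.$$
The factor $(1+x)^\beta$ is a unit at $0$. Also $(1+x_i)^{\ell_i}=1+\ell_ix_i+\cdots$, with $\ell_i\ne0$ in $\overline{\mathbb F}_p$. Hence
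$$\operatorname{ord}\bar F=\operatorname{ord}H(1+x)\le\deg H.$$
Together these give $N\operatorname{ord}\bar F\le\deg\bar F$.

Evaluate at $\sigma^j$ a term of $F$ that is dominant at $s$ and has greatest weight. Since $s_i-\sigma_i^j\ge\lambda_i/2$, we get
$$a_j\le v_s(F)-\tfrac12\deg\bar F.$$
Next evaluate at $\sigma^{j+2}$ a dominant term of least weight. Since $\sigma_i^{j+2}-s_i\le(p+1)\lambda_i$ by (a), we get
$$a_{j+2}\le v_s(F)+(p+1)\operatorname{ord}\bar F.$$
Finally, $a_{j+1}\ge v_s(F)$. Thus $\Delta_j\ge\frac12\deg\bar F$ and $\Delta_{j+1}\le(p+1)\operatorname{ord}\bar F$. This proves (5.6).

**Step 4: a valuation of infinite rank.**

By (b), $v_{\sigma^0}(F\circ[p]^j)=a_j$. Choose one point $u\in P(\sigma^0)$ with $v(F([p]^ju))=a_j$ for all $j\le N+1$. Put $y'=y\oplus u$. Then
$$a_j=v\Big(f\big(y\,(y'/y)^{p^j}\big)\Big)\qquad(j\le N+1).$$

There are finitely many pairs $(U,f)$, so one pair occurs for infinitely many $N$. Restrict to those $N$. Introduce an indeterminate $B_\nu$ for each constant $b_\nu$, and put
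$$\mathcal R=R_U[[T]][B],\qquad h_j=\textstyle\sum_\nu B_\nu f_\nu^{[p^j]}\in\mathcal R.$$
The ring $\mathcal R$ is noetherian. Neither $\mathcal R$ nor the elements $h_j$ depend on $N$.

Evaluation at $(y,\,t(y')-t(y),\,b)$ defines a homomorphism $\mathrm{ev}_N:\mathcal R\to\mathcal O$. By Lemma 5.2, $v(\mathrm{ev}_N(h_j))=a_j$ for $j\le N+1$.

Take a nonprincipal ultrafilter on our set of integers $N$. The maps $\mathrm{ev}_N$ give a homomorphism $\mathrm{ev}:\mathcal R\to\mathcal O^*$ to the ultrapower of $\mathcal O$, which is a valuation ring. Every $\mathrm{ev}(h_j)$ is nonzero. Put
$$\Delta_j^*=v(\mathrm{ev}(h_{j+1}))-v(\mathrm{ev}(h_j)).$$
By (5.6), we have $0<m\Delta^*_{j+1}<\Delta^*_j$ for all $j\ge0$ and all integers $m\ge1$. So the elements $\Delta_0^*,\Delta_1^*,\dots$ are linearly independent over $\mathbb Q$.

They lie in the value group of the valuation induced on the fraction field of $\mathcal R/\ker(\mathrm{ev})$. This valuation dominates the localization of $\mathcal R/\ker(\mathrm{ev})$ at its centre. Abhyankar's inequality [A, Theorem 1] states that a valuation dominating a noetherian local domain has rational rank at most the dimension of that domain. This is a contradiction. ∎

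This proves Proposition 4.1 and Theorem 2.

*Proof of Corollary 4.* Let $Z$ be the closure of the Torelli locus. It has dimension $3g-3<d$. If $\operatorname{End}(A_z)=\mathbb Z$, then every isogeny from $A_z$ to a principally polarized abelian variety is polarized. The points with larger endomorphism ring lie on proper special subvarieties, so they are nowhere dense by Theorem 1. Now apply Proposition 4.1. For the last assertion, note that the ordinary locus is nonempty and that congruence classes modulo powers of $p$ form a basis of its topology. ∎

## 6. Prime-to-$p$ orbits

We prove Proposition 4.2. We use the following facts about toroidal compactifications ([FC, Chapters IV–V], [L, §6.4]).

- There is a smooth projective compactification $\bar{\mathcal A}/W$ whose boundary is a relative normal crossings divisor. It carries a semiabelian scheme, and Kodaira–Spencer gives $\operatorname{Sym}^2\omega\cong\Omega^1_{\bar{\mathcal A}/W}(\log)$.
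- Let $\mathrm{pr}_1,\mathrm{pr}_2:\mathcal A'\to\mathcal A$ be a prime-to-$p$ Hecke correspondence, where $\mathcal A'$ has principal level prime to $p$. For a sufficiently fine smooth cone decomposition, both maps extend to $\bar{\mathcal A}'\to\bar{\mathcal A}$. The universal isogeny extends to the semiabelian schemes.

That isogeny has degree prime to $p$, so it induces an isomorphism on $\omega$. Hence both extended maps induce isomorphisms on $\Omega^1(\log)$. They are therefore log étale [Kt, §3].

Cover $\bar{\mathcal A}$ by finitely many affine étale charts $U$, with étale coordinates $t_1,\dots,t_d$ in which the boundary is $t_1\cdots t_a=0$. Since $\dim Z<e$, for each $U$ and each $e$-element subset $I\subset\{1,\dots,d\}$ there is a nonzero polynomial $Q_{U,I}\in C[t_i:i\in I]$ vanishing on the preimage of $Z$. Let $\delta$ bound the degrees of these polynomials.

**A fixed polydisc in $X$.** Any nonempty open subset of $X(C)$ contains a smooth point $z_0$ such that $X$ and $z_0$ are defined over a finite extension $K$ of $\breve{\mathbb Q}_p$. Choose an analytic parametrization $\pi$ over $K$ of a neighbourhood of $z_0$ in that open set by the unit polydisc. Call the coordinates $w_1,\dots,w_e$, and arrange that $\pi(0)=z_0$.

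After rescaling $w$, we may assume that, in a chart around the reduction of $z_0$, the series
$$x_i=\frac{t_i\circ\pi}{t_i(\pi(0))}-1\quad(i\le a),\qquad x_i=t_i\circ\pi-t_i(\pi(0))\quad(i>a)\tag{6.1}$$
lie in $\mathcal O_K[[w]]$. Then $\pi$ defines a log morphism $\operatorname{Spec}\mathcal O_K[[w]]\to\bar{\mathcal A}$, where the source has the log structure of its special fibre.

The pullbacks of logarithmic $1$-forms, evaluated at $w=0$, span a submodule $\Lambda\subset\bigoplus_i\mathcal O_K\,dw_i$. It has full rank, because $\pi$ is an immersion on the generic fibre. Let $c_0$ be the valuation of its determinant, and fix an integer $r>c_0$.

Let $V$ be the $K^t$-span of the coefficients of all the $Q_{U,I}$. Apply Lemma 2.2 with $c=\delta(r+c_0)$ to obtain $\Omega\subset P(r)$. We show that no point of the open set $\pi(\Omega)$ has a polarized isogeny of degree prime to $p$ to a point of $Z$.

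**Lifting the polydisc.** Suppose that $w'\in\Omega$ and that $\pi(w')$ has such an isogeny to $y\in Z(C)$. Then there are a correspondence $\mathcal A'$ as above and a point $z'\in\mathcal A'(C)$ with $\mathrm{pr}_1(z')=\pi(w')$ and $\mathrm{pr}_2(z')=y$.

The abelian variety $A_{z_0}$ has rational $n$-torsion, so it is semistable by Raynaud's criterion. Its prime-to-$p$ torsion is therefore tamely ramified. So all points of $\mathrm{pr}_1^{-1}(z_0)$ are rational over a finite tame extension $K'/K$.

Each of these points extends to an $\mathcal O_{K'}$-point of $\bar{\mathcal A}'$. By log étaleness, it extends uniquely to a lift of $\pi$ modulo every power of the ideal $(w)$, and hence to a lift over $\mathcal O_{K'}[[w]]$.

Over the connected scheme $\operatorname{Spec}\mathcal O_{K'}[[w]][1/p]$, these lifts are distinct sections of a finite étale cover, and their number equals its degree. So one of them, say $\pi'$, satisfies $\pi'(w')=z'$.

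Put $\psi=\mathrm{pr}_2\circ\pi'$, so that $\psi(w')=y$. Both projections are log étale, so the lattice of differentials of $\psi$ at $0$ is again $\Lambda\otimes\mathcal O_{K'}$.

**A uniform bound.** The ring $\mathcal O_{K'}[[w]]$ is strictly henselian, so $\psi$ lifts to one of the charts $U$. Define series $x_i$ by (6.1), now with $\psi$ in place of $\pi$. For $i\le a$, the series $t_i\circ\psi$ is a nonzero constant times a unit. So all $x_i$ lie in $\mathcal O_{K'}[[w]]$ and vanish at $0$.

Their differentials at $0$ span $\Lambda\otimes\mathcal O_{K'}$. Hence for some $e$-element set $I$, the Jacobian matrix $M$ of $x_I=(x_i)_{i\in I}$ at $0$ has $v(\det M)=c_0$.

The entries of $M^{-1}$ have valuation at least $-c_0$. Since $r>c_0$, the map $w\mapsto M^{-1}x_I(w)-w$ is a strict contraction of $P(r)$. Therefore
$$x_I(P(r))=M\,P(r)\supset P(r+c_0).\tag{6.2}$$

Rewrite $Q_{U,I}$ in the variables $x_I$. This gives a nonzero polynomial $Q$ of degree at most $\delta$ with coefficients in $V$. The series $F(w)=Q(x_I(w))$ has bounded coefficients in $V$, and $v_0(F)\ge v_0(Q)$. By (6.2), $F$ is nonzero and
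$$v_r(F)\le v_{r+c_0}(Q)\le v_0(Q)+\delta(r+c_0)\le v_0(F)+c.$$
So $F$ has no zero in $\Omega$. But $F(w')=0$, because $\psi(w')=y\in Z$. This contradiction proves Proposition 4.2 and Theorem 3. ∎
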